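\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\newcommand{\br}{\bar r}
\newcommand{\m}{\mathfrak m}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}
\title[The optimal R\"ohr-type vanishing theorem]{The optimal form of a R\"ohr-type vanishing theorem, with bounds for the normal reduction number}
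\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a resolution of a normal surface singularity $A$, and let $L$ be a divisor on $X$ without fixed components. Okuma, Watanabe and Yoshida gave a numerical condition which forces $h^1(\cO_X(L))$ to equal its lower bound $p_g(L^\bot)$. We determine the weakest condition of this kind. For every resolution graph and every multidegree, we give a finite criterion which is necessary and sufficient for the equality to hold on all singularities with that graph. In characteristic zero we do the same for the multiples $nL$, and obtain the optimal topological bound for the index at which $h^1(\cO_X(nL))$ stabilizes. As applications, we refine the inequality $\br(A)\le p_a(A)+1$ for the normal reduction number, and give a topological lower bound for $\br(A)$ which takes arbitrarily large values.
\end{abstract}
\maketitle

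\section{Introduction}

Throughout, $(A,\m,k)$ is a \emph{normal surface singularity}, that is, a two-dimensional excellent normal local ring with an algebraically closed coefficient field $k$. Fix a resolution $X\to\spec(A)$ with canonical divisor $K$ and exceptional set $E=\bigcup E_i$. Divisors supported on $E$ are called \emph{cycles}, and $\chi(C)=\chi(\cO_C)$. For a divisor $L$, let $L^\bot$ be the union of the $E_i$ with $LE_i=0$, and let $p_g(L^\bot)$ be the maximum of $h^1(\cO_C)$ over the cycles $C\ge0$ supported on $L^\bot$. We say that $L$ has \emph{no fixed components} if it is linearly equivalent to an effective divisor containing no $E_i$. In that case $h^1(\cO_X(L))\ge p_g(L^\bot)$.

Denote by $\cB$ the set of terms of the computation sequences for the fundamental cycle. R\"ohr \cite{Ro} showed that $H^1(\cL)=0$ for an invertible sheaf $\cL$ with $\cL C>-2\chi(C)$ for all $C\in\cB$. Okuma, Watanabe and Yoshida proved the following variant. In it, $\cB(L)^e$ consists of the cycles $C_1+C_2$ such that $C_1\in\cB$, $LC_1>0$, $C_2\ge0$ is supported on $L^\bot$, and $C_1$ is anti-nef on $C_2$.

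\begin{thm}[{\cite[Theorem 1.2]{OWY}}]\label{t:OWY}
If $L$ has no fixed components and $LC>-2\chi(C)$ for all $C\in\cB(L)^e$, then $h^1(\cO_X(L))=p_g(L^\bot)$.
\end{thm}

We replace this hypothesis by a necessary and sufficient one. The \emph{graph} $\Gamma$ of $X$ has a vertex $i$ for each $E_i$, weighted by $E_i^2$ and $g_i=p_a(E_i)$, and has $E_iE_j$ edges between distinct vertices $i$ and $j$. Normal crossings are not assumed. Given a vector $l=(l_i)$ of non-negative integers, we say that $(X,L)$ is \emph{of type} $(\Gamma,l)$ if $X$ has graph $\Gamma$, $L$ has no fixed components, and $LE_i=l_i$ for all $i$.

For a cycle $P=\sum m_iE_i>0$, put $l\cdot P=\sum l_im_i$, and let $\Gamma_P$ be the full subgraph on the vertices with $m_i>0$. We call $P$ \emph{connected} if $\Gamma_P$ is. A \emph{bridge} of a connected cycle $P$ is an edge whose removal disconnects $\Gamma_P$. A bridge $ij$ is \emph{reduced} if $m_i=m_j=1$. Let $\nu_i(P)$ be the number of reduced bridges at $i$.

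\begin{thm}[see Corollary \ref{c:suff} and Theorem \ref{t:conv}]\label{t:A}
For any resolution graph $\Gamma$ and any $l$, the following are equivalent.
\begin{enumerate}
\item $h^1(\cO_X(L))=p_g(L^\bot)$ for every pair of type $(\Gamma,l)$, in every characteristic.
\item $h^1(\cO_X(L))=p_g(L^\bot)$ for every pair of type $(\Gamma,l)$ with $k=\C$.
\item There is no connected cycle $P>0$ with $l\cdot P>0$ such that
\begin{equation}\label{eq:main}
\nu_i(P)\le l_i\le (K+P)E_i\qquad\text{for all }E_i\le P.
\end{equation}
\end{enumerate}
\end{thm}

Condition (3) is a finite test, since \eqref{eq:main} gives $(K+P)P\ge0$ and the intersection form is negative definite. By the implication (2)$\Rightarrow$(3), no hypothesis on $\Gamma$ and $l$ can improve on it. Theorem \ref{t:OWY} is a consequence (Corollary \ref{c:OWY}), and it is strictly weaker (Example \ref{e:two}). Sheaves with fixed components are treated in Proposition \ref{p:all}.

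The sequence $h^1(\cO_X(nL))$ is non-increasing, and it reaches $p_g(L^\bot)$ at some first index $s_0(L)\ge0$ \cite[Lemma 2.12]{OWY}. Nagy, N\'emethi and Okuma \cite[\S\S1.1--1.2]{NNO} asked for the optimal topological upper bound for this index. They proved $s_0(L)\le p_a(A)$ for base point free $L$ when the link is a rational homology sphere; here $p_a(A)=\max_{C>0}(1-\chi(C))$. We find the optimal bound for every type. It is expressed through \emph{$n$-obstructions}, which are cycles with a set of bridges subject to explicit linear inequalities (Definition \ref{d:obs}).

\begin{thm}[see Theorems \ref{t:suff} and \ref{t:conv}]\label{t:B}
Let $n\ge0$. In characteristic zero, $h^1(\cO_X(nL))=p_g(L^\bot)$ holds for all pairs of type $(\Gamma,l)$ if and only if $(\Gamma,l)$ has no $n$-obstruction. Hence the maximum of $s_0(L)$ over these pairs is the least $n$ for which there is no $n$-obstruction.
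\end{thm}

We then turn to the normal reduction number $\br(A)$. The inequality $\br(A)\le p_a(A)+1$ is proved in \cite{NNO} and \cite[Theorem 1.3]{OWY}, and a lower bound is asked for in \cite[Problem 6.7]{OWY}. From cycles without reduced bridges we define an integer $\rho(\Gamma)$ (Definition \ref{d:rho}).

\begin{thm}[see Theorems \ref{t:up} and \ref{t:low}]\label{t:C}
In any characteristic, the following hold.
\begin{enumerate}
\item $\br(A)\le\rho(\Gamma)+2\le p_a(A)+1$.
\item Suppose that $E_0\cong\PP^1$ meets $d$ pairwise disjoint components, each with intersection number one, and that $g=d+E_0^2-1\ge2$. Then $\br(A)\ge\fl{g/2}+2$.
\end{enumerate}
\end{thm}

The bound $\rho(\Gamma)+2$ is attained on families of graphs where it stays constant while the fundamental genus, and hence $p_a(A)$, tends to infinity (Example \ref{e:bip}). It is not attained on every graph, and we do not determine the optimal topological bound for $\br(A)$ in general.

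Testing cohomology by the nefness of $K+P-L$ on a cycle $P$ is a known method. Its general form is Enokizono's integral Zariski decomposition \cite{En}, and it accounts for the right-hand inequality in \eqref{eq:main}. The new points are the residue conditions and the proof that they complete the list of restrictions. For that proof we plumb meromorphic two-forms, an idea used by Popescu-Pampu \cite{PP} to construct Gorenstein singularities. We combine it with Moser's method \cite{Mo} and a theorem of Gendron and Tahar \cite{GT}.

Section \ref{s:pre} collects facts on duality and residues and defines obstructions. Sufficiency of the criteria is proved in Section \ref{s:van}, and necessity in Section \ref{s:conv}. Section \ref{s:nr} deals with the normal reduction number, and Section \ref{s:ex} contains examples.

\section{Preliminaries}\label{s:pre}

The coefficients of a cycle named $P$ are always denoted by $m_i$.

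\subsection{Pole cycles}
For a cycle $D\ge0$, the dualizing sheaf is $\omega_D=\cO_X(K+D)/\cO_X(K)$. Fix an invertible sheaf $\cL$ on $X$, and put $V(D)=H^0(\omega_D\otimes\cL^{-1})$. This space is dual to $H^1(\cL|_D)$. We have $V(D)\subset V(D')$ for $D\le D'$, and $V(D)\cap V(D')=V(\min(D,D'))$. So each $s\in V(D)$ lies in $V(P)$ for a smallest $P$, which we call the \emph{pole cycle} of $s$. The space $V(P-E_i)$ is the kernel of the restriction of $V(P)$ to $E_i$. Hence $s\in V(P)$ has pole cycle $P$ exactly when $s|_{E_i}\ne0$ for all $E_i\le P$. In that case
\begin{equation}\label{eq:deg}
\cL E_i\le(K+P)E_i\qquad\text{for all }E_i\le P.
\end{equation}

For a union $B$ of components of $E$, let $h^1_B(\cL)$ be the maximum of $h^1(\cL|_C)$ over the cycles $C\ge0$ supported on $B$.

\begin{lem}\label{l:dual}
We have $h^1(\cL)\ge h^1_B(\cL)$. The inequality is strict if and only if some section has a pole cycle not supported on $B$, and then this cycle may be taken to be connected.
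\end{lem}
\begin{proof}
By the theorem on formal functions, $\bigcup_DV(D)$ has dimension $h^1(\cL)$. The sections with pole cycle supported on $B$ form a subspace of dimension $h^1_B(\cL)$. For the last claim, restrict a section to a connected component of its pole cycle.
\end{proof}

If $L$ has no fixed components, then $\cO_X(L)$ is trivial near $L^\bot$. Thus $h^1_{L^\bot}(\cO_X(nL))=p_g(L^\bot)$ for all $n$.

\subsection{Residues at bridges}
Let $ij$ be a bridge of a connected cycle $P$. Then $E_i$ and $E_j$ meet transversally at one point $q$, which lies on no other component of $P$. We identify the bridge with $q$. It gives a decomposition $P=P_1+P_2$ into connected cycles meeting only at $q$, with $E_i\le P_1$.

\begin{lem}\label{l:res}
Assume $m_i=1$, and let $\omega\in H^0(\omega_P)$. Regard $\eta=\omega|_{E_i}$ as a section of $\omega_{E_i}(P-E_i)$.
\begin{enumerate}
\item If $m_j=1$, then $\omega$ vanishes at $q$.
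\item If $E_i\cong\PP^1$, then the residue of $\eta$ at $q$ is zero.
\end{enumerate}
\end{lem}
\begin{proof}
Near $q$ we have $P_1=E_i$, and $\omega_P|_{P_1}=\omega_{P_1}(m_jq)$. The principal part of $\eta$ at $q$ lies in
\[
T=\omega_{E_i}(m_jq)/\omega_{E_i}=\omega_{P_1}(m_jq)/\omega_{P_1}.
\]
It is the image of $\omega|_{P_1}$, so the connecting map $T\to H^1(\omega_{P_1})$ kills it. That map factors as $T\to H^1(\omega_{E_i})\to H^1(\omega_{P_1})$. The second arrow is injective, being dual to the surjection $H^0(\cO_{P_1})\to H^0(\cO_{E_i})=k$. Therefore the principal part comes from a global section of $\omega_{E_i}(m_jq)$. Now (1) follows from $H^0(\omega_{E_i}(q))=H^0(\omega_{E_i})$, and (2) from the residue theorem.
\end{proof}

\subsection{Obstructions}
Let $P$ be connected. Call a vertex $i$ of $\Gamma_P$ \emph{exact} if $m_i=1$, $g_i=0$, and all edges of $\Gamma_P$ at $i$ are bridges. For such a vertex, let $d_i$ be its valency in $\Gamma_P$, and put $\delta_i=\sum_j(m_j-1)$, summed over its neighbours in $\Gamma_P$. By adjunction,
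\begin{equation}\label{eq:exact}
(K+P)E_i=\delta_i+d_i-2 .
\end{equation}

\begin{defn}\label{d:obs}
Let $n\ge0$. An \emph{$n$-obstruction} for $(\Gamma,l)$ is a pair $(P,S)$ consisting of a connected cycle $P>0$ and a set $S$ of its bridges, with the following properties. Here $s_i$ is the number of edges of $S$ at $i$.
\begin{itemize}
\item[(O1)] $l\cdot P>0$, the set $S$ contains all reduced bridges, and $S=\emptyset$ if $n=0$.
\item[(O2)] $s_i\le l_i$ and $nl_i\le(K+P)E_i$ for all $E_i\le P$.
\item[(O3)] $n\le\delta_i+s_i-1$ for every exact vertex $i$ with $l_i=1$.
\end{itemize}
\end{defn}

\begin{lem}\label{l:one}
Let $P$ be connected, with $l\cdot P>0$, and let $S$ be the set of its reduced bridges. If $P$ satisfies \eqref{eq:main}, then $(P,S)$ is a $1$-obstruction.
\end{lem}
\begin{proof}
Only (O3) needs a proof. If $i$ is exact, then $d_i\le\delta_i+s_i$. If also $l_i=1$, then \eqref{eq:exact} gives $1\le2\delta_i+s_i-2$. Hence $\delta_i+s_i\ge2$.
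\end{proof}

\section{A vanishing theorem}\label{s:van}

\begin{thm}\label{t:suff}
Let $(X,L)$ be of type $(\Gamma,l)$, let $n\ge0$, and assume $h^1(\cO_X(nL))>p_g(L^\bot)$. Then there is a pair $(P,S)$ satisfying {\rm(O1)} and {\rm(O2)}, where $P$ is a pole cycle for $\cO_X(nL)$. If $\cO_X(L)$ is generated by global sections, we may take $S=\emptyset$. If $k$ has characteristic zero, then {\rm(O3)} holds as well.
\end{thm}
\begin{proof}
Choose an effective divisor $H\sim L$ containing no $E_i$. In the generated case, choose it to avoid the singular points of $E$. By Lemma \ref{l:dual}, there is a section $s\in H^0(\omega_P(-nH))$ with connected pole cycle $P$ and $LP>0$. Take one for which $P$ is minimal, and let $\omega$ be the image of $s$ in $H^0(\omega_P)$. Let $S$ be the set of bridges of $P$ lying on the divisor $nH$. Then $s_i\le HE_i=l_i$, so \eqref{eq:deg} gives (O2).

Suppose that a reduced bridge $q$ is not in $S$. By Lemma \ref{l:res} (1), $\omega$ vanishes at $q$, and hence so does $s$. Let $P=P_1+P_2$ be the decomposition at $q$. For $a=1,2$ we have $\omega_P|_{P_a}=\omega_{P_a}(q)$. So $s|_{P_a}$ is a section of $\omega_{P_a}(-nH)$, with pole cycle $P_a$. One of $LP_1$ and $LP_2$ is positive, which contradicts minimality. This proves (O1).

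Now assume that $k$ has characteristic zero, and let $i$ be exact with $l_i=1$. The non-zero form $\eta=\omega|_{E_i}$ on $\PP^1$ has a pole of order at most $m_j$ at each bridge $ij$, and no other poles. Its residues vanish by Lemma \ref{l:res} (2). Thus $\eta=du$ for a rational function $u$ with $1\le\deg u\le\delta_i$. This gives (O3) for $n=0$.

Let $n\ge1$, and let $q$ be the point where $H$ meets $E_i$. If $q$ is not a bridge, then $u-u(q)$ vanishes at $q$ to order at least $n+1$, so $n\le\delta_i-1$. If $q$ is a bridge $ij$, then $s_i=1$, and we must show $n\le\delta_i$. This is clear when $n\le m_j-1$. Otherwise $\eta$ has order at least $n-m_j\ge0$ at $q$. Then $u$ has no pole at $q$, and
\[
n-m_j+1\le\deg u\le\delta_i-(m_j-1).\qedhere
\]
\end{proof}

Since (O1) gives $\nu_i(P)\le s_i$, the case $n=1$ yields the following.

\begin{cor}\label{c:suff}
In Theorem \ref{t:A}, condition {\rm(3)} implies condition {\rm(1)}.
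\end{cor}

In particular, the set $\cB(L)^e$ of Theorem \ref{t:OWY} can be replaced by a finite subset.

\begin{cor}\label{c:OWY}
If $L$ has no fixed components and $LC>-2\chi(C)$ for all $C\in\cB$ with $LC>0$, then $h^1(\cO_X(L))=p_g(L^\bot)$.
\end{cor}
\begin{proof}
Suppose that a connected $P$ with $LP>0$ satisfies \eqref{eq:main}. Start a computation sequence at a component of $P$, and continue it as long as possible among cycles $\le P$. Its last term $C\in\cB$ is a chain-connected component of $P$ in the sense of Konno \cite{Ko}: we have $CE_j\le0$ for all $E_j\le P-C$. Since $P$ is connected, $\supp C=\supp P$. Therefore
\[
0<LC\le(K+P)C=-2\chi(C)+(P-C)C\le-2\chi(C),
\]
contrary to the assumption.
\end{proof}

When fixed components are allowed, the bridges play no role and the criterion is sharp on each single $X$. The ``if'' part below is essentially contained in \cite{En}.

\begin{prop}\label{p:all}
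Assume that $A$ is complete. Let $l$ be any integer vector, and let $B$ be a union of components of $E$. Then $h^1(\cL)=h^1_B(\cL)$ for all invertible sheaves $\cL$ of multidegree $l$ if and only if every cycle $P>0$ with $l_i\le(K+P)E_i$ for all $E_i\le P$ is supported on $B$.
\end{prop}
\begin{proof}
The ``if'' part follows from Lemma \ref{l:dual} and \eqref{eq:deg}. Conversely, let $P$ satisfy the inequalities. As $A$ is complete, for each $i$ there is a curve $D_i$ meeting $E$ only at a general point of $E_i$, transversally. Put $c_i=(K+P)E_i-l_i$ and $\cL=\cO_X(K+P-\sum c_iD_i)$. Then $\cL$ has multidegree $l$, and $\omega_P\otimes\cL^{-1}=\cO_P(\sum_{E_i\le P}c_iD_i)$ has a section with pole cycle $P$. Apply Lemma \ref{l:dual}.
\end{proof}

\section{Realization of obstructions}\label{s:conv}

In this section $k=\C$. We prove the converse of Theorem \ref{t:suff}.

\begin{thm}\label{t:conv}
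If $(\Gamma,l)$ has an $n$-obstruction, then there is a pair $(X,L)$ of type $(\Gamma,l)$ over $\C$ with $h^1(\cO_X(nL))>p_g(L^\bot)$.
\end{thm}

Together with Corollary \ref{c:suff} and Lemma \ref{l:one}, this proves Theorem \ref{t:A}. Together with Theorem \ref{t:suff}, it proves Theorem \ref{t:B}. We need two tools.

\begin{thm}[{\cite[Th\'eor\`emes 1.1, 1.2]{GT}, and \cite{MS} when there are no poles}]\label{t:GT}
Let $a_1,\dots,a_s$ and $b_1,\dots,b_t$ be positive integers with $\sum a_\alpha-\sum b_\beta=2g-2$. Let $r\in\C^t$ satisfy $\sum r_\beta=0$, and $r_\beta\ne0$ whenever $b_\beta=1$. Then some compact Riemann surface of genus $g$ carries a meromorphic one-form whose zeros have orders $a_\alpha$ and whose poles have orders $b_\beta$ and residues $r_\beta$, except possibly in the following cases.
\begin{itemize}
\item[(i)] $g=0$, $r=0$, and $a_\alpha\ge\sum_\beta(b_\beta-1)$ for some $\alpha$.
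\item[(ii)] $g=0$, $t\ge3$, all $b_\beta=1$, and $r$ lies on one of finitely many lines through the origin determined by the orders.
\end{itemize}
\end{thm}

Let $T$ be an annulus centred at the origin of the $y$-plane, and let $m\ge1$. Consider a form $\Omega=x^{-m}f(x,y)\,dx\wedge dy$ with $f$ holomorphic on $\{|x|<\epsilon\}\times T$. We call $f(0,y)$ its \emph{leading term}. We call the coefficient of $dx\wedge dy/xy$ in its Laurent expansion its \emph{period}.

\begin{lem}\label{l:moser}
Let $\Omega_0$ and $\Omega_1$ be two such forms with the same period and the same nowhere vanishing leading term. Then $\Phi^*\Omega_1=\Omega_0$ for a biholomorphism $\Phi$ between neighbourhoods of $0\times T$ which induces the identity on $0\times T$ and on its normal bundle.
\end{lem}
\begin{proof}
We use Moser's method \cite{Mo}. Write $\Omega_\tau=(1-\tau)\Omega_0+\tau\Omega_1=x^{-m}f_\tau\,dx\wedge dy$ and $f_1-f_0=\sum_{h\ge1}c_h(y)x^h$, and put $c_0=0$. Since the periods agree, $c_{m-1}=\gamma'$ for a holomorphic function $\gamma$ on $T$. We take $\gamma=0$ if $m=1$. Then $\Omega_1-\Omega_0=d\beta$, where
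\[
\beta=\sum_{h\ge1,\ h\ne m-1}\frac{c_h(y)\,x^{h-m+1}}{h-m+1}\,dy-\gamma(y)\frac{dx}{x}.
\]
Define vector fields $\xi_\tau$ by $\iota_{\xi_\tau}\Omega_\tau=-\beta$. Since $f_\tau$ is a unit near $0\times T$, they are holomorphic there, of the form $O(x^2)\partial_x+O(x)\partial_y$. So their flow $\Phi_\tau$ exists near $0\times T$ for $0\le\tau\le1$, and it induces the identity on $0\times T$ and on its normal bundle. By Cartan's formula, $\Phi_\tau^*\Omega_\tau$ is constant in $\tau$. Take $\Phi=\Phi_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conv}]
Let $(P,S)$ be an $n$-obstruction with $S$ minimal for the given $P$. Let $e\in S$ be a bridge which is not reduced. Removing $e$ from $S$ must violate (O3). So $e=ij$, where $i$ is exact, $l_i=s_i=1$, $n=\delta_i$, and $m_j\ge2$. By \eqref{eq:exact} and (O2), $d_i\ge2$. There is no reduced bridge at $i$, so every neighbour of $i$ in $\Gamma_P$ has multiplicity at least two. Hence $n=\delta_i\ge m_j$. We have shown:
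\begin{itemize}
\item[$(*)$] Every edge of $S$ has an end of multiplicity one. If $ij\in S$ and $m_i=1$, then $n\ge m_j$; if moreover $l_i\ge2$, then $m_j=1$.
\end{itemize}

For an edge $e$ of $\Gamma_P$, put $n_e=n$ if $e\in S$, and $n_e=0$ otherwise. Choose a general element of $H_1(\Gamma_P,\C)$. It is given by numbers $r_{i,e}$ such that $r_{i,e}=-r_{j,e}$ for $e=ij$, and $\sum_er_{i,e}=0$ for each $i$. By generality, $r_{i,e}=0$ exactly when $e$ is a bridge.

\smallskip\noindent\emph{Step 1: one-forms on the components.}
For each vertex $i$ of $\Gamma_P$ we construct a smooth curve $C_i$ of genus $g_i$, a line bundle $N_i$ on it of degree $E_i^2$, and a meromorphic section $\eta_i$ of $\omega_{C_i}\otimes N_i^{m_i-1}$ with divisor
\begin{equation}\label{eq:div}
nH_i+G_i+\sum_{e=ij}(n_e-m_j)\,q_{i,e}.
\end{equation}
Here the $q_{i,e}$ are distinct points, indexed by the edges of $\Gamma_P$ at $i$. The divisors $H_i$ and $G_i$ are reduced, disjoint from each other and from the $q_{i,e}$, and of degrees $l_i-s_i$ and $(K+P)E_i-nl_i$. These degrees are non-negative by (O2). By adjunction, \eqref{eq:div} has the required degree $2g_i-2+(m_i-1)E_i^2$. If $m_i=1$, we also require that $\eta_i$ have residue $r_{i,e}$ at $q_{i,e}$.

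If $m_i\ge2$, choose the curve and the points arbitrarily. A suitable $N_i$ exists because the Jacobian of $C_i$ is a divisible group.

If $m_i=1$, choose $N_i$ arbitrarily and apply Theorem \ref{t:GT}; points with coefficient zero in \eqref{eq:div} are added afterwards. By $(*)$, the poles are the $q_{i,e}$ with $e\notin S$, and the edges of $S$ have $r_{i,e}=0$. A simple pole corresponds to an edge which is not a bridge, by (O1), so its residue is non-zero. It remains to exclude the two exceptions.

In case (ii), there are at least three edges at $i$ which are not bridges. Each lies on a simple closed path of $\Gamma_P$, and such a path uses exactly two edges at $i$. So the possible vectors $(r_{i,e})_e$ form a space of dimension at least two, and a general one avoids finitely many lines.

In case (i), the vertex $i$ is exact. Put $\delta'=\sum(m_j-1)$, summed over the edges $ij\notin S$. There are at most $\delta'$ poles, so the orders of the zeros add up to at most $2\delta'-2$. Suppose that a zero has order $a\ge\delta'$. Then $a\le2a-2$, so $a\ge2$ and the zero is not in $G_i$. It is therefore one of the $l_i$ points given by $H_i$ and the edges of $S$. If $l_i\ge2$, each of these points has order $n$ or $n-1$ by $(*)$. The total order is then at least $2a-1>2\delta'-2$, which is impossible. If $l_i=1$, we apply (O3). For $s_i=0$ it gives $a=n\le\delta_i-1=\delta'-1$. For $s_i=1$, with $ij\in S$, it gives $a=n-m_j\le\delta_i-m_j=\delta'-1$. Both contradict $a\ge\delta'$.

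\smallskip\noindent\emph{Step 2: two-forms on the pieces.}
If $m_i\ge2$, let $\theta_i$ be a meromorphic one-form on $C_i$ which has at most simple poles at the $q_{i,e}$, with residues $r_{i,e}$, and no other poles. If $m_i=1$, put $\theta_i=0$. Let $x$ be the fibre coordinate in a local trivialization of $N_i$, and express $\eta_i$ in the same trivialization. Then
\[
\Omega_i=\frac{dx}{x}\wedge\bigl(x^{1-m_i}\eta_i+\theta_i\bigr)
\]
does not depend on the trivialization, and it defines a meromorphic two-form on the total space of $N_i$.

Let $e=ij$ be an edge of $\Gamma_P$. Near $q_{i,e}$, use a fibre coordinate $x$ and a base coordinate $y$ on $N_i$. Near $q_{j,e}$, use a fibre coordinate $y$ and a base coordinate $x$ on $N_j$. Then
\begin{align*}
\Omega_i&=x^{-m_i}\bigl(y^{n_e-m_j}a(y)+O(x)\bigr)\,dx\wedge dy,\\
\Omega_j&=y^{-m_j}\bigl(x^{n_e-m_i}b(x)+O(y)\bigr)\,dx\wedge dy,
\end{align*}
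where $a(0)b(0)\ne0$. Both forms have period $r_{i,e}$ with respect to $dx\wedge dy/xy$.

We can arrange that $c^{n_e}a(0)=b(0)$ for some $c\in\C^*$. This is clear if $e\in S$. If $e\notin S$ and $m_i=m_j=1$, then $a(0)=r_{i,e}=b(0)$. In the remaining case, say $m_i\ge2$, rescale the trivialization of $N_i$ by a constant. On a small bidisc with coordinates $(x,y)$, put
\[
\Omega_e=\Bigl(\frac{(y+cx)^{n_e}\,a(y)\,b(x)}{b(0)\,x^{m_i}y^{m_j}}+\frac{\lambda}{xy}\Bigr)dx\wedge dy .
\]
Here $\lambda=0$ unless $m_i,m_j\ge2$, and in that case $\lambda$ is chosen so that the period is $r_{i,e}$. In particular $\lambda=0$ for $e\in S$, by $(*)$. The leading terms of $\Omega_e$ along $x=0$ and $y=0$ are those of $\Omega_i$ and $\Omega_j$. If $m_i=1$ or $m_j=1$, the period is determined by one of these leading terms. So it equals $r_{i,e}$ in all cases.

For a point $q\in H_i$, take a small bidisc in $N_i$ centred at $q=(0,0)$, with the form $\Omega_q=x^{-m_i}dx\wedge\eta_i$. It has the same leading term as $\Omega_i$, and both have period zero. Moreover $x^{m_i}\Omega_q$ is divisible by $y^n$.

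\smallskip\noindent\emph{Step 3: gluing.}
From the total space of $N_i$, remove the fibres over small closed discs around the $q_{i,e}$ and the points of $H_i$. Glue in the bidiscs of Step 2 along neighbourhoods of annuli surrounding these discs, using the maps given by Lemma \ref{l:moser}. The annuli are disjoint, so there is no cocycle condition. For each vertex $i$ outside $\Gamma_P$, take any line bundle $N_i$ of degree $E_i^2$ on a curve of genus $g_i$. Realize the remaining edges of $\Gamma$ by ordinary plumbing at points not yet used.

After shrinking the pieces, we obtain a complex surface $X$ containing a normal crossing curve $E=\bigcup E_i$. The gluing maps are the identity on the curves and on their normal bundles, so the graph of $E$ is $\Gamma$. The forms $\Omega_i$, $\Omega_e$ and $\Omega_q$ glue to a two-form $\Omega$ near $\supp P$, whose polar divisor is exactly $P$.

Let $H$ be the sum of the following discs: $y=0$ in the bidisc of each $q\in H_i$; $y+cx=0$ in the bidisc of each $e\in S$; and $l_i$ general fibres of $N_i$ for each $i$ outside $\Gamma_P$. Then $HE_i=l_i$ for all $i$, and $\Omega$ vanishes on $nH$ near $\supp P$. Thus $\Omega$ gives a section of $\omega_P(-nH)$ with pole cycle $P$.

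By Grauert's criterion \cite{Gr}, $E$ contracts to a normal singularity. Its local ring $A$ is excellent. The contraction is projective, so it comes from a resolution of $\spec(A)$ with the same cycles, and $H$ is the strict transform of a curve germ. The section above is algebraic because $P$ is a projective scheme. The divisor $L=H$ has no fixed components, and $LP>0$. Lemma \ref{l:dual} now gives $h^1(\cO_X(nL))>p_g(L^\bot)$.
\end{proof}

\section{Bounds for the normal reduction number}\label{s:nr}

Let $I$ be an integrally closed $\m$-primary ideal with a minimal reduction $Q$. Its normal reduction number $\br(I)$ is the least $r\ge1$ such that $\overline{I^{n+1}}=Q\overline{I^n}$ for all $n\ge r$, and $\br(A)=\max_I\br(I)$. After finitely many point blow-ups of $X$ we have $I\cO_X=\cO_X(-Z)$ for a cycle $Z$. By \cite[Lemma 2.12, Proposition 4.4]{OWY}, for $n\ge0$,
\begin{equation}\label{eq:br}
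\br(I)\ge n+2\iff h^1(\cO_X(-nZ))>p_g(Z^\bot).
\end{equation}

\subsection{An upper bound}

\begin{defn}\label{d:rho}
Let $\rho(\Gamma)$ be the largest $n\ge0$ for which there exist a connected cycle $P>0$ without reduced bridges and integers $l_i\ge0$ such that
\begin{equation}\label{eq:rho}
l\cdot P\ge2,\qquad nl_i\le(K+P)E_i\quad\text{for all }E_i\le P.
\end{equation}
If there is no such $n$, put $\rho(\Gamma)=-1$.
\end{defn}

\begin{thm}\label{t:up}
For the graph $\Gamma$ of any resolution, $\br(A)\le\rho(\Gamma)+2\le p_a(A)+1$.
\end{thm}
\begin{proof}
From \eqref{eq:rho} we get $2n\le(K+P)P\le2p_a(A)-2$. This gives the second inequality.

We claim that $\rho(\Gamma')\le\rho(\Gamma)$ if $\Gamma'$ is the graph of the blow-up $\pi\colon X'\to X$ at a point $q\in E$. Let $F$ be the exceptional curve, and let $(P',l',n)$ be as in Definition \ref{d:rho}. We may assume $l'_F=0$ if $F\not\le P'$. The cycle $P'$ is not a multiple of $F$, so $P=\pi_*P'$ is non-zero and connected. The claim is clear if $q\notin\supp P$. Otherwise, with $m_F$ the coefficient of $F$ in $P'$, we have
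\[
c:=(K_{X'}+P')F=\mult_qP-1-m_F\ge nl'_F\ge0 .
\]
Put $\mu_i=\mult_qE_i$ and $l_i=l'_i+\mu_il'_F$. For $E_i\le P$ with strict transform $E_i'$,
\[
(K+P)E_i=(K_{X'}+P')E_i'+\mu_ic\ge nl_i .
\]
Also $l\cdot P\ge l'\cdot P'$, because $\mult_qP>m_F$. A reduced bridge of $P$ other than $q$ would be a reduced bridge of $P'$. If $q$ were a reduced bridge, then $m_F\le1$, so $P'$ would be disconnected or would have a reduced bridge. Hence $P$ has no reduced bridge, and the claim follows.

Let $\br(I)=n+2\ge2$. By the claim, we may assume that $I\cO_X=\cO_X(-Z)$. By \eqref{eq:br} and Theorem \ref{t:suff}, there is a connected pole cycle $P$ for $\cO_X(-nZ)$ without reduced bridges, such that $-ZP>0$ and $-nZE_i\le(K+P)E_i$ for all $E_i\le P$. It remains to show $-ZP\ne1$; compare the proof of \cite[Theorem 4.9]{OWY}.

Suppose $-ZP=1$. Two general elements of $I$ define a morphism $t\colon P\to\PP^1$ with $t^*\cO(1)=\cO_P(-Z)$. It maps one component $E_i$, with $m_i=1$, isomorphically onto $\PP^1$, and it contracts the others. So $t_*\cO_P$ is the direct sum of $\cO_{\PP^1}$ and a torsion sheaf, and $t_*\cO_{P-E_i}$ is torsion. For $D=P$ and $D=P-E_i$, the Leray spectral sequence then shows that $h^1(\cO_D(-nZ))$ is the length of $R^1t_*\cO_D$. The two lengths agree, since the kernel of $\cO_P\to\cO_{P-E_i}$ is supported on $E_i$, where $t$ is finite. Thus $V(P)=V(P-E_i)$, and $P$ is not a pole cycle. This is a contradiction.
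\end{proof}

\subsection{A lower bound}
The next lemma produces an ideal from a pencil on a cycle. A similar sequence of blow-ups is used in \cite[\S3]{NNO}.

\begin{lem}\label{l:lift}
Let $P>0$ be a cycle, $t\colon P\to\PP^1$ a morphism, $\cM=t^*\cO(1)$, and $n\ge0$. Suppose that a section of $\omega_P\otimes\cM^{-n}$ has non-zero restriction to a component $E_0\le P$ which is not contracted by $t$. Then $\br(A)\ge n+2$.
\end{lem}
\begin{proof}
Choose a cycle $Z_0>0$ with $-Z_0$ so ample that $\cO_X(-Z_0-P)$ is generated and has vanishing $H^1$, and that $\cO_P(-Z_0)\otimes\cM^{-1}$ is very ample. Let $c$ be a general section of the latter sheaf. Its zeros on $P_{\rm red}$ are simple and are smooth points of $E$. Let $a_0,a_1$ be sections of $\cM$ defining $t$, chosen so that $a_0$ does not vanish at these zeros.

Lift $ca_0$ and $ca_1$ to $f_0,f_1\in H^0(\cO_X(-Z_0))\subset\m$, and add to $f_1$ a general element of $H^0(\cO_X(-Z_0-P))$. Then $Q=(f_0,f_1)$ is $\m$-primary. At the points of $P$ where $c\ne0$, the two elements generate $\cO_X(-Z_0)$. Let $q\in E_i$ be a zero of $c$, and let $x$ be a local equation of $E_i$. In a local frame of $\cO_X(-Z_0)$ we have
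\[
f_0=y,\qquad f_1=\tau y+\varepsilon x^{m_i},
\]
where $x,y$ are regular parameters, $\tau$ lifts $a_1/a_0$, and $\varepsilon$ is a unit.

Blow up $m_i$ times over $q$, following the strict transform of $y=0$, and call the exceptional curves $F_1,\dots,F_{m_i}$. Do this for every $q$, and then resolve the base points of $Q$ lying off $P$. We get $\pi\colon X'\to X$ with $Q\cO_{X'}=\cO_{X'}(-Z)$ for a cycle $Z$. Let $P'$ be the strict transform of $P$ plus $\sum_q\sum_j(m_i-j)F_j$. Near the preimage of $P$ this cycle equals $\pi^*P-K_{X'/X}$, so $\omega_{P'}\cong\pi^*\omega_P$. Over $q$, the function $f_1/f_0-\tau=\varepsilon x^{m_i}/y$ is an equation of $P'$ at every point of $P'$. Hence $(f_0:f_1)$ restricts to $t\circ\pi$ on $P'$, and $\cO_{P'}(-Z)\cong\pi^*\cM$.

The given section pulls back to a section of $\omega_{P'}(nZ)$. Its pole cycle contains the strict transform of $E_0$, which is not in $Z^\bot$. By Lemma \ref{l:dual} and \eqref{eq:br}, $\br(\overline Q)\ge n+2$.
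\end{proof}

The following proof splits a double structure by blowing up, as Bayer and Eisenbud \cite{BE} do in defining the Clifford index of a ribbon.

\begin{thm}\label{t:low}
Let $E_0\cong\PP^1$, and let $E_1,\dots,E_d$ be pairwise disjoint components with $E_0E_j=1$. If $g=d+E_0^2-1\ge2$, then $\br(A)\ge\fl{g/2}+2$.
\end{thm}
\begin{proof}
Put $C=E_0+\dots+E_d$ and $P=C+E_0$. The ideal of $C$ in $P$ is $\cJ=\cO_{E_0}(-C)$. It has square zero and degree $-g-1$. Let $t_0\colon C\to E_0=\PP^1$ be the retraction. The obstruction to extending $t_0$ to $P$ is a class
\[
o\in H^1(T_{\PP^1}\otimes\cJ)=H^1(\cO_{\PP^1}(1-g)).
\]
Put $e=\lceil g/2\rceil-1$. Multiplication by $o$ maps $H^0(\cO(e))$, of dimension $e+1$, to $H^1(\cO(1-g+e))$, of dimension $g-e-2<e+1$. So there is an effective divisor $G$ of degree $e$ on $E_0$ such that $o$ maps to zero in $H^1(T_{\PP^1}\otimes\cJ(G))$.

We treat the points $q$ of $G$ one at a time, with multiplicity. If $q$ lies on a component $E_j\ne E_0$ of $C$, remove $E_j$ from $C$ and from $P$. Otherwise blow up $q$, and replace $C$ and $P$ by their strict transforms. In either case the new pair maps to the old one, and $\cJ$ is replaced by $\cJ(q)$. By functoriality, the obstruction is replaced by its image. After $e$ steps, $t_0$ extends to $t\colon P\to\PP^1$, and $\deg\cJ=-n-2$ with $n=g-1-e=\fl{g/2}$.

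Put $\cM=t^*\cO(1)$, and consider the exact sequence
\[
0\to\cJ\otimes\cM^n\to\cM^n\to\cM^n|_C\to0 .
\]
The sections of $\cM^n|_C$ come from $\PP^1$, so they lift to $P$. Since $\cJ\otimes\cM^n\cong\cO_{\PP^1}(-2)$, we get $h^1(\cM^n)=h^1(\cM^n|_C)+1$. By duality, some section of $\omega_P\otimes\cM^{-n}$ does not lie in $\omega_C\otimes\cM^{-n}$. Its restriction to $E_0$ is non-zero, and Lemma \ref{l:lift} applies.
\end{proof}

\section{Examples}\label{s:ex}

We work over $\C$. The first example shows the effect of reduced bridges.

\begin{ex}\label{e:two}
Let $E=E_1+E_2$, where $E_1E_2=1$, $g_1=g_2=g\ge2$, and $E_i^2<-2g$. If $K+P$ is nef on $P$, then $P$ is reduced, as one sees at a component of largest multiplicity. By Theorem \ref{t:A}, the equality $h^1(\cO_X(L))=p_g(L^\bot)$ fails for some pair exactly when
\[
1\le l_1\le2g-2,\quad\text{or}\quad1\le l_2\le2g-2,\quad\text{or}\quad l=(2g-1,2g-1).
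\]
In particular it always holds for $l=(2g-1,0)$, while Theorem \ref{t:OWY} requires $l_1+l_2>4g-2$. By Proposition \ref{p:all}, the corresponding equality fails for some sheaf of multidegree $(2g-1,0)$ with a fixed component.
\end{ex}

The next one shows that (O3) is needed.

\begin{ex}
Let $E_0$ be a rational curve with $E_0^2\le-3d$, meeting $d\ge2$ disjoint elliptic curves $E_j$ with $E_j^2=-1$, once each. Let $l=(1,0,\dots,0)$. For an obstruction, (O2) gives $S=\emptyset$ and $m_j\le m_0+1$, and then $m_0=1$. There is no reduced bridge, so $P$ is $E_0$ plus twice the sum of $h$ of the $E_j$. Here $(K+P)E_0=2h-2$ and $\delta_0=h$. Thus (O2) allows $n\le2h-2$, but (O3) requires $n\le h-1$. By Theorem \ref{t:B}, the maximum of $s_0(L)$ is exactly $d$. Theorem \ref{t:OWY} applies to $nL$ only when $n\ge2d-1$.
\end{ex}

In the last two examples we determine the optimal topological bound for $\br(A)$.

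\begin{ex}\label{e:bip}
Let $\Gamma$ be a connected bipartite graph with $2N$ vertices, all of valency $d\ge3$, with $g_i=0$ and $E_i^2\le1-2d$. If $K+P$ is nef on $P$, then $P$ is again reduced, so $(K+P)E_i\le d-2$. Hence $\br(A)\le d$ for every $A$ with this graph. On the other hand, the fundamental cycle is $E$, and $p_a(A)\ge p_a(E)=(d-2)N+1$.

The value $d$ is attained. By K\"onig's theorem, we can label the edges by $d$ distinct complex numbers $c_1,\dots,c_d$ so that each label occurs once at each vertex. Glue copies of the $t$-line at the points given by the labels, and plumb. The forms $\pm dt/\prod_h(t-c_h)$, with the sign given by the bipartition, define a section of $\omega_E\otimes t^*\cO(2-d)$ without zeros. By Lemma \ref{l:lift}, $\br(A)=d$.
\end{ex}

\begin{ex}
Let $g\ge2$, and let $\Gamma$ be the minimal resolution graph of $z^2=x^{2g+3}+y^{2g+3}$. It consists of a rational curve $E_0$ with $E_0^2=-g-2$ and $2g+3$ disjoint $(-2)$-curves $E_j$ meeting it. Let $P$ be as in Definition \ref{d:rho}, and put $\kappa_i=(K+P)E_i$. Then $m_0\ge2$, all $\kappa_i$ are non-negative, and
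\[
\kappa_j=m_0-2m_j\quad(j\ge1),\qquad 2\kappa_0+\sum_{j\ge1}\kappa_j=2g-m_0 .
\]
So $\kappa_0\le g-1$, and $\kappa_j\le\min(m_0-2,2g-m_0)\le g-1$ whenever $m_j>0$. Hence $\rho(\Gamma)\le g-1$. By Theorem \ref{t:C}, every singularity with this graph satisfies
\[
\fl{g/2}+2\le\br(A)\le g+1 .
\]
The hypersurface itself has $\br(\m)=g+1$ by \cite[Proposition 6.5]{OWY}. In contrast, the multiples of $2E_0+\sum E_j$ show that $p_a(A)\ge\fl{g^2/4}+1$.
\end{ex}

For a single curve of genus $g$ with $-E^2<g-1$, the cycle $P=2E$ gives $\rho(\Gamma)\ge g$, whereas $\br(A)\le g+1$ by \cite[Theorem 1.4]{OWY}. So the first inequality of Theorem \ref{t:up} need not be attained. The following questions remain open.

\begin{prob}
Determine the maximum of $\br(A)$ for an arbitrary graph, as asked in \cite{NNO}. Decide also whether condition (3) of Theorem \ref{t:A} remains necessary when $k$ is a fixed field of positive characteristic.
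\end{prob}

\end{document}
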